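\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}

\title[Large data decay in KP]{A short proof of large data decay in the Kadomtsev-Petviashvili models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the decay theorem of Mendez, Mu\~noz, Poblete and Pozo for large solutions of the Kadomtsev-Petviashvili equations on $\R^2$. Each decay property that they establish is obtained here in less than a page, using only time-independent weights, and in a stronger form: there is a power rate in time average in the interior region, and no mass travels faster than linearly in time. One case of their statement, the far decay of KP-II solutions with data only in $L^2$, is not covered by their argument. We prove it separately, by means of a truncated perturbation determinant.
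\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Setting}
This paper deals with real-valued solutions $u=u(x,y,t)$ of the \emph{Kadomtsev-Petviashvili equations} \cite{KP,KS}
\begin{equation}\label{KP}
\partial_tu+\partial_x^3u+\kappa\,\partial_x^{-1}\partial_y^2u+u\partial_xu=0,\qquad (x,y)\in\R^2 .
\end{equation}
The choice $\kappa=-1$ gives KP-I, and $\kappa=1$ gives KP-II. We denote by $(\xi,\eta)$ the frequency dual to $z=(x,y)$, and $\partial_x^{-1}$ is the multiplier $(i\xi)^{-1}$. Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and scalar product of $L^2(\R^2)$, integrals without a domain are over $\R^2$, and
\[
v:=\partial_x^{-1}\partial_yu,\qquad\hbox{so that}\quad v_x=u_y .
\]
Solutions are global for KP-II data in $L^2(\R^2)$ \cite{Bourgain}, and for KP-I data in the energy spaces $E^1(\R^2)$ \cite{IKT} and $E^2(\R^2)$ \cite{Kenig}, whose norms are
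\[
\|u\|_{E^1}=\|u\|+\|u_x\|+\|v\|,\qquad
\|u\|_{E^2}=\|u\|+\|v\|+\|u_{xx}\|+\|\partial_x^{-2}\partial_y^2u\| .
\]
The question is where the mass $\|u(t)\|^2=\|u_0\|^2$ of such a solution can be for large $t$.

\subsection{Main results}
Fix $\ell_1,\ell_2\in\R$ and exponents
\begin{equation}\label{indices}
\frac53<r<3,\quad 0<b<\frac2{3+r},\quad 0\le m_1<1-\frac b2(r+1),\quad 0\le m_2<1-\frac b2(3-r),
\end{equation}
as well as $p\ge1$ and $\epsilon>0$. Following \cite{MMPP}, set
\[
\begin{aligned}
\Omega_1(t)&=\big\{(x,y)~:~|x-\ell_1t^{m_1}|\le t^b,\ \ |y-\ell_2t^{m_2}|\le t^{br}\big\},\\
\Omega_2(t)&=\big\{(x,y)~:~|x|\sim t^p\log^{1+\epsilon}t\ \ \hbox{or}\ \ |y|\sim t^p\log^{1+\epsilon}t\big\},
\end{aligned}
\]
where $\sim$ means that the ratio lies between two fixed positive constants.

\begin{thm}\label{T1}
Let $u$ solve KP-II with $u_0\in L^2(\R^2)$, or KP-I with $u_0\in E^1(\R^2)$. Then
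\begin{equation}\label{main}
\liminf_{t\to\infty}\int_{\Omega_1(t)}u^2(z,t)\dd z=0
\qquad\hbox{and}\qquad
\lim_{t\to\infty}\int_{\Omega_2(t)}u^2(z,t)\dd z=0 .
\end{equation}
More precisely, there are $C,\gamma>0$ such that, for all large $T$,
\begin{equation}\label{near}
\frac1T\int_T^{2T}\!\!\int_{\Omega_1(t)}u^2(z,t)\dd z\dd t\le CT^{-\gamma},
\end{equation}
and for every function $\theta$ with $\theta(t)/t\to+\infty$,
\begin{equation}\label{far}
\lim_{t\to\infty}\int_{|z|>\theta(t)}u^2(z,t)\dd z=0 .
\end{equation}
\end{thm}

Statement \eqref{main} is the main theorem of Mendez, Mu\~noz, Poblete and Pozo \cite[Theorem 1.1]{MMPP}, and it follows at once from \eqref{near} and \eqref{far}. One cannot take $\theta(t)=Ct$ in \eqref{far}, since KP-I has lumps of every positive speed.

\medskip

The second theorem of \cite{MMPP} is a consequence of the first. For $0<b'<b$, let $\widetilde\Omega(t)$ be the square of half-side $t^{b'}$ with the same center as $\Omega_1(t)$.

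\begin{thm}\label{T2}
Let $u$ solve KP-I with $u_0\in E^2(\R^2)$. If $t_n\to\infty$ and $\int_{\Omega_1(t_n)}u^2(z,t_n)\dd z\to0$, then
\[
\lim_{n\to\infty}\int_{\widetilde\Omega(t_n)}\big(u_x^2+v^2\big)(z,t_n)\dd z=0 .
\]
\end{thm}

For $b'$ close to $b$, the square $\widetilde\Omega(t)$ contains both regions of \cite[Theorem 1.2]{MMPP}. So that theorem is recovered, with a single sequence of times for $u$, $u_x$ and $v$.

\subsection{Previous results}\label{previous}
Mu\~noz and Ponce \cite{MuPo} observed for KdV that, when the equation is tested against an increasing weight, the quadratic term has a sign and controls the local mass. This was extended to $L^2$ data in \cite{ZK} by means of a second, wider cutoff, and then to KP in \cite{MMPP}. The treatment of far regions in \cite{MMPP} follows \cite{MPS}; see also \cite{FLMP} and the survey \cite{Munoz}. For KP-II, monotonicity of the mass on the right is due to de Bouard and Martel \cite{dBM}, and decay on the right for small data to Kenig and Martel \cite{KM}.

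\medskip

One point of \cite{MMPP} requires attention (we refer throughout to the arXiv version of January 2021). In Section 3 of that paper, the terms $A_{2,1}$, $A_3$, $A_4$ and $B_3$ are estimated with the bound $\sup_t\|u(t)\|_{E^1}<\infty$. This bound holds for KP-I. For KP-II it fails already at $t=0$ if $u_0$ is only in $L^2$, and Remark 4.1 of the same paper notes that it is unavailable even for data in $E^1$. The second limit in \eqref{main} is therefore stated there, but not proved, in the KP-II case. Chen \cite{Chen} recently proved scattering for localized KP-II data, which implies \eqref{far} for those data. He also showed that scattering fails for some $L^2$ data, so this route does not give Theorem \ref{T1}.

\subsection{Idea of proofs}
In \cite{MMPP} the weights move and dilate with time. Six scaling factors and three attenuation functions are tuned so that the resulting errors are integrable up to $t=\infty$. Here we work on one finite time interval at a time, with a fixed weight, and these errors never appear.

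For \eqref{far}, we integrate Kato's identity \cite{Kato} on $[0,T]$. The mass crossing a layer of width $R$ is $O(T/R)$, and we take $T\ll R\ll\theta(T)$.

For \eqref{near}, we keep the sign observation of \cite{MuPo,ZK}, but use one compactly supported test function, much as in the test function method for blow-up \cite{MiPo}. Such a function cannot be convex in $x$. However, its second derivative can be kept above $-\ve$, and this costs only $\ve\|u_0\|^2$. The conditions \eqref{indices} then say that there is a time window long enough for the boundary terms to be negligible, and short enough for $\Omega_1(t)$ to stay in place.

Theorem \ref{T2} is an interpolation inequality at fixed time. The two further virial estimates in \cite[Sections 4 and 5]{MMPP} are not needed.

\medskip

These three arguments give everything that is proved in \cite[Theorems 1.1 and 1.2]{MMPP}. They also give \eqref{far} for KP-II in all directions except $x\to-\infty$, where the flux of mass has the wrong sign and is not controlled by the $L^2$ norm. For that direction we replace the mass by a conserved functional which is close to it and whose gradient is more regular. This is the only place where integrability is used.

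The idea of using a perturbation determinant at large spectral parameter, with the diagonal Green function as its gradient, comes from Killip, Vi\c san and Zhang \cite{KVZ,KV}; see also Koch and Tataru \cite{KT}. The Lax pair \cite{Dryuma} and the Green function \cite{ABF,Grinevich} are classical, and the majorant $P$ below also appears in \cite{Chen}. We localize the determinant by evaluating it on a truncation of the solution and averaging over the position of the cut. No result of inverse scattering theory is assumed.

\subsection*{Organization of this paper}
Section \ref{S2} collects the tools. Sections \ref{S3}, \ref{S4} and \ref{S5} contain the three short arguments above. Section \ref{S6} treats the remaining direction for KP-II.

\section{Preliminaries}\label{S2}

\subsection{Global well-posedness}
We use the following published results.
\begin{itemize}
\item KP-II \cite{Bourgain}. Each $u_0\in L^2$ generates a solution $u\in C(\R;L^2)$ with $\|u(t)\|=\|u_0\|$. It depends continuously on $u_0$, locally uniformly in time, and $u\in C(\R;H^s)$ if $u_0\in H^s$, $s\ge0$.
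\item KP-I \cite{IKT,Kenig}. Each $u_0\in E^1$ generates a solution $u\in C(\R;E^1)$. It conserves mass and energy, and hence is bounded in $E^1$. If $u_0\in E^2$, it is bounded in $E^2$.
\end{itemize}
We call a KP-II solution \emph{smooth} if $u,\partial_x^{-1}u\in C(\R;H^s)$ for all $s$. By Duhamel's formula, this is the case if $\hat u_0\in C_c^\infty(\{\xi\ne0\})$. Thus every $L^2$ solution is a limit of smooth ones.

\subsection{An interpolation inequality}
We need a weighted form of the usual anisotropic Sobolev inequality (compare \cite{MST,dBM}). For a weight $\beta$, let
\[
e_\beta[u]:=\int\beta\,(u^2+u_x^2+v^2)\dd z .
\]

\begin{lem}\label{Sob}
If $\beta$ is smooth, $0<\beta\le1$ and $|\beta_x|,|\beta_y|\le2\beta$, then $\int\beta^2u^4\dd z\lesssim\|u\|\,e_\beta[u]^{3/2}$ for all $u\in E^1$.
\end{lem}

\begin{proof}
By density we may assume that $u$ and $v$ are Schwartz functions. The left side is at most the product of
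\[
\int_\R\sup_x(\beta u^2)\dd y\le\int|\partial_x(\beta u^2)|\dd z\lesssim\|u\|\,e_\beta[u]^{1/2}
\]
and $\sup_y\int_\R\beta u^2\dd x$. The latter is $\lesssim e_\beta[u]$, because $u_y=v_x$ gives
\[
\partial_y\int_\R\beta u^2\dd x=\int_\R\big(\beta_yu^2-2v\,\partial_x(\beta u)\big)\dd x .\qedhere
\]
\end{proof}

\subsection{Two identities}
Testing \eqref{KP} against $\varphi_x$, with $\varphi\in C_c^\infty(\R^2)$, we get
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}\int u\varphi_x\dd z=\int u\,(\varphi_{xxxx}+\kappa\varphi_{yy})\dd z+\frac12\int u^2\varphi_{xx}\dd z .
\end{equation}
In integrated form this passes to limits in $C_tL^2$, so it holds for all the solutions above.

Next, let $a=a(z)$ be smooth, and bounded together with its derivatives. Multiplying \eqref{KP} by $2au$ and using $u_y=v_x$, we get Kato's identity
\begin{equation}\label{kato}
\frac{\mathrm d}{\mathrm dt}\int au^2\dd z=\int\Big(-a_x\big(3u_x^2+\kappa v^2-\tfrac23u^3\big)+2\kappa a_yuv+a_{xxx}u^2\Big)\dd z .
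\end{equation}
It holds for every solution in $C(\R;E^1)$. To see this, mollify the equation in space and pass to the limit, noting that $u\in L^4$ and $uu_x\in L^{4/3}$ by Lemma \ref{Sob}.

\section{Decay in far regions. Proof of \eqref{far}}\label{S3}

\begin{prop}\label{half}
Let $u$ and $\theta$ be as in Theorem \ref{T1}, and let $\omega\in\{(1,1),(1,-1),(-1,0)\}$. Then
\[
\lim_{t\to\infty}\int_{\omega\cdot z>\theta(t)}u^2(z,t)\dd z=0 .
\]
\end{prop}

The complement of these three half-planes is a triangle inside the disc $|z|\le3\theta(t)$. So \eqref{far} follows by applying the proposition to $\theta/3$.

\begin{proof}[Proof, except for KP-II with $\omega=(-1,0)$]
For $|\omega_1|,|\omega_2|\le1$, $c\in\R$ and $R\ge1$, put
\[
a=1+\tanh\frac{\omega\cdot z-c}R,\qquad \beta=\sech^2\frac{\omega\cdot z-c}R .
\]
Then \eqref{kato} reads
\[
R\frac{\mathrm d}{\mathrm dt}\int au^2\dd z=\int\beta\Big(-\omega_1\big(3u_x^2+\kappa v^2-\tfrac23u^3\big)+2\kappa\omega_2uv\Big)\dd z+O(\|u_0\|^2).
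\]
For KP-I the right side is bounded, since $u$ is bounded in $E^1$. For a smooth KP-II solution and $\omega_1=1$, Lemma \ref{Sob} gives $\int\beta|u|^3\lesssim\|u_0\|^{3/2}e_\beta^{3/4}$, while $\int\beta|uv|\le\|u_0\|e_\beta^{1/2}$. By Young's inequality,
\begin{equation}\label{mono}
R\frac{\mathrm d}{\mathrm dt}\int au^2\dd z\le-\frac12e_\beta[u]+C,
\end{equation}
where $C$ depends only on a bound for $\|u_0\|$. In both cases
\[
\int au^2(z,T)\dd z\le\int au_0^2\dd z+\frac{CT}R ,
\]
and for KP-II this extends to $L^2$ solutions by approximation.

Now take $c=\theta(T)$ and $R=\sqrt{T\theta(T)}$, and let $T\to\infty$. Then $T/R\to0$ and $a\to0$ pointwise, so the right side tends to zero. Since $a\ge1$ on $\{\omega\cdot z>\theta(T)\}$, we are done.
\end{proof}

The excluded case is proved in Section \ref{S6}. There we will use that, for smooth KP-II solutions, \eqref{mono} with $\omega=(1,0)$ and $c=0$ gives the local smoothing estimate
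\begin{equation}\label{smoothing}
\int_0^Te_\beta[u(t)]\dd t\le C(R+T),\qquad\beta=\sech^2(x/R).
\end{equation}

\section{$L^2$ decay in KP-I and KP-II. Proof of \eqref{near}}\label{S4}

Fix an even function $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

\begin{prop}\label{box}
Let $u$ be as in Theorem \ref{T1}. Let $\mathcal R$ be a rectangle with half-sides $\lambda_1$ in $x$ and $\lambda_2$ in $y$, and let $I$ be a time interval of length $\tau$. Assume that
\[
\mathcal D:=\frac{(\lambda_1^3\lambda_2)^{1/2}}\tau+\Big(\frac{\lambda_2}{\lambda_1^3}\Big)^{1/2}+\Big(\frac{\lambda_1^5}{\lambda_2^3}\Big)^{1/2}\le1 .
\]
Then
\[
\frac1\tau\int_I\int_{\mathcal R}u^2\dd z\dd t\lesssim\big(\|u_0\|+\|u_0\|^2\big)\mathcal D^{2/5}.
\]
\end{prop}

\begin{proof}
We may assume that $\mathcal R$ is centered at the origin. For $0<\ve\le1$, the function $\chi(s)-\ve\chi(\ve s)$ is even and has integral zero. Hence it equals $F''(s)$ for some $F$ supported in $|s|\le2/\ve$. Clearly $|F'|\lesssim1$ and $|F|\lesssim\ve^{-1}$, so $\|F\|_{H^4(\R)}\lesssim\ve^{-3/2}$. The test function
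\[
\varphi(x,y)=\lambda_1^2\,F(x/\lambda_1)\,\chi(y/\lambda_2)
\]
therefore satisfies
\[
\varphi_{xx}\ge\mathbf 1_{\mathcal R}-\ve,\qquad \tau^{-1}\|\varphi_x\|+\|\varphi_{xxxx}\|+\|\varphi_{yy}\|\lesssim\ve^{-3/2}\mathcal D .
\]
Averaging \eqref{weak} over $I$, and using the Cauchy-Schwarz inequality and conservation of mass, we obtain
\[
\frac1\tau\int_I\int_{\mathcal R}u^2\dd z\dd t\le\ve\|u_0\|^2+C\ve^{-3/2}\mathcal D\,\|u_0\| .
\]
Take $\ve=\mathcal D^{2/5}$.
\end{proof}

\begin{proof}[Proof of \eqref{near}]
The upper bounds on $b$, $m_1$ and $m_2$ in \eqref{indices} say exactly that we can choose $s$ with
\[
\frac b2(3+r)<s<\min\{1,\ 1+b-m_1,\ 1+br-m_2\}.
\]
During $I=[T,T+T^s]$, the center of $\Omega_1(t)$ moves by $O(T^{m_1-1+s})=o(T^b)$ in $x$, and by $O(T^{m_2-1+s})=o(T^{br})$ in $y$. So for large $T$, all the sets $\Omega_1(t)$, $t\in I$, lie in one rectangle with $\lambda_1=2T^b$ and $\lambda_2=2T^{br}$. For this rectangle,
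\[
\mathcal D\lesssim T^{\frac b2(3+r)-s}+T^{-\frac b2(3-r)}+T^{-\frac b2(3r-5)},
\]
and all three exponents are negative. Proposition \ref{box} gives $\int_I\int_{\Omega_1(t)}u^2\lesssim T^{s-\gamma}$ for some $\gamma>0$. Finally, $[T,2T]$ is covered by $O(T^{1-s})$ intervals of this type.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

Let $t=t_n$ be large, and move the origin to the center of $\Omega_1(t)$. The cutoff $\phi=\chi(2x/t^b)\chi(2y/t^b)$ is supported in $\Omega_1(t)$ and equals $1$ on $\widetilde\Omega(t)$. Thus
\[
\int_{\widetilde\Omega(t)}u_x^2\dd z\le\int\phi u_x^2\dd z=\int\Big(\frac12\phi_{xx}u-\phi u_{xx}\Big)u\dd z\lesssim\|u\|_{E^2}\|u\|_{L^2(\Omega_1(t))}\longrightarrow0 .
\]

To treat $v$, let $T_\ve$ be the multiplier with bounded symbol $\xi\eta/(\xi^2+\ve^2\eta^2)$. This symbol differs from $\eta/\xi$ by at most $\ve(\eta/\xi)^2$, so $\|v-T_\ve u\|\le\ve\|u\|_{E^2}$. Away from the origin, the kernel of $T_\ve$ is a multiple of $\partial_x\partial_y\log(\ve^2x^2+y^2)$, hence is bounded by $C_\ve|z|^{-2}$. By Cauchy-Schwarz, the part of $u$ outside $\Omega_1(t)$ contributes at most $C_\ve t^{-b}\|u_0\|$ to $|T_\ve u|$ at each point of $\widetilde\Omega(t)$. Therefore
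\[
\|v\|_{L^2(\widetilde\Omega(t))}\le\ve\|u\|_{E^2}+C_\ve\Big(\|u\|_{L^2(\Omega_1(t))}+t^{b'-b}\|u_0\|\Big).
\]
Let $n\to\infty$, and then $\ve\to0$. \qed

\section{The left half-plane in the KP-II case}\label{S6}

It remains to prove Proposition \ref{half} for $\kappa=1$ and $\omega=(-1,0)$. The function $q(x,y,t)=\frac16u(x,y/\sqrt3,t)$ solves
\begin{equation}\label{KPq}
q_t+q_{xxx}+6qq_x+3V_y=0,\qquad V:=\partial_x^{-1}q_y .
\end{equation}
Since the mass is conserved, we have to show that
\begin{equation}\label{goal}
\liminf_{t\to\infty}\int_{x>-\theta(t)}q^2(z,t)\dd z\ge\|q_0\|^2 .
\end{equation}

\subsection{A substitute for the mass}
Given a real $w\in C_c^\infty(0,\infty)$, define
\[
W(s)=\int_0^\infty w(k)\sin(2ks)\dd k,\qquad
\mm(\xi,\eta)=\int_0^\infty e^{-s|\eta/\xi|}\,\frac{\sin s\xi}{s\xi}\,W(s)\dd s .
\]
Note that $W$ is an odd Schwartz function, and that $|\mm|\le\|W\|_1:=\int_0^\infty|W|$. Constants in this section may depend on $w$.

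\begin{prop}\label{det}
For some $\delta>0$ there are, on the ball $\|f\|<\delta$ of $L^2(\R^2;\R)$, a $C^1$ functional $\mathcal A[f]$ with gradient $g=g[f]$, and an $L^2$-valued map $h=h[f]$, with the following properties.
\begin{enumerate}
\item[(i)] $\big|2\mathcal A[f]-\langle\mm(D)f,f\rangle\big|\le C\|f\|^3$.
\item[(ii)] $h_x=g_y$, and if $f\in H^3$, then $\langle g,f_{xxx}+6ff_x\rangle+3\langle h,f_y\rangle=0$.
\item[(iii)] For each $f$ there is $\Lambda=\Lambda(x)$, with $\|\Lambda\|_{L^2(\R)}\le C$, such that for every $a=a(x)$ with $|a|\le1$, the functions $g[af]$, $\partial_xg[af]$ and $h[af]$ have $L^2_y$ norm at most $\Lambda(x)$ for a.e.\ $x$.
\end{enumerate}
\end{prop}

Property (ii) says that $\mathcal A$ is conserved, and (iii) allows us to truncate it. We assume this result for the moment.

\subsection{End of proof of Proposition \ref{half}}
Suppose first that $q$ is smooth and $\|q_0\|<\delta$. Let $a(x)=\zeta(x-x_0)$, where $\zeta$ is smooth and increases from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. Put $f=aq(t)$. By (ii),
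\[
-3\langle g,aV_y\rangle=-3\langle h,(aV)_x\rangle=-3\langle h,a'V\rangle+\langle g,f_{xxx}+6ff_x\rangle .
\]
Using \eqref{KPq} and one integration by parts, we find
\begin{equation}\label{flux}
\frac{\mathrm d}{\mathrm dt}\mathcal A[aq]=\langle g,a'''q+3a'q^2\rangle-3\langle g_x,a'q_x+(a^2-a)q^2\rangle-3\langle h,a'V\rangle .
\end{equation}
All the integrands are supported in $x_0\le x\le x_0+1$. For $R\ge T\ge2$, consider the average
\[
\mathcal A_R(t):=\frac2R\int_{-R}^{-R/2}\mathcal A[\zeta(\cdot-x_0)q(t)]\dd x_0 .
\]
By \eqref{flux}, (iii) and Lemma \ref{Sob}, with $\beta=\sech^2(x/R)$,
\[
|\mathcal A_R'(t)|\lesssim\frac1R\int_{-R}^0\Lambda(x)\,\big\||q|+|q_x|+|V|+q^2\big\|_{L^2_y}\dd x\lesssim\frac{1+e_\beta[u(t)]^{3/4}}R .
\]
Then \eqref{smoothing} and H\"older's inequality give
\begin{equation}\label{almost}
|\mathcal A_R(T)-\mathcal A_R(0)|\lesssim(T/R)^{1/4}.
\end{equation}
By approximation, \eqref{almost} holds for all $L^2$ solutions with $\|q_0\|<\delta$.

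Take $R=\theta(T)$ and let $T\to\infty$. Then $\mathcal A_R(0)\to\mathcal A[q_0]$, and so $\mathcal A_R(T)\to\mathcal A[q_0]$. Applying (i) at both times, we obtain
\begin{equation}\label{lower}
\|W\|_1\liminf_{t\to\infty}\int_{x>-\theta(t)}q^2\dd z\ge\langle\mm(D)q_0,q_0\rangle-C\|q_0\|^3 .
\end{equation}

Now let $q_0\in L^2$ be arbitrary. The solution $\mu^2q(\mu x,\mu^2y,\mu^3t)$ has norm $\mu^{1/2}\|q_0\|$. For small $\mu>0$ we may apply \eqref{lower} to it, with $\theta(\mu^3t)/\mu$ in place of $\theta(t)$. After division by $\mu$, the result is \eqref{lower} for $q$ itself, with $\mm$ replaced by $\mm(\mu\xi,\mu^2\eta)$ and $C$ replaced by $C\mu^{1/2}$. As $\mu\to0$, this multiplier tends boundedly to $\int_0^\infty W$ for $\xi\neq0$. Hence
\[
\|W\|_1\liminf_{t\to\infty}\int_{x>-\theta(t)}q^2\dd z\ge\|q_0\|^2\int_0^\infty W(s)\dd s .
\]
By Plancherel and Cauchy-Schwarz, the map $w\mapsto W$ is continuous from $H^1_0(0,\infty)$ to $L^1(0,\infty)$. The last inequality therefore extends to $w(k)=ke^{-k^2}$. For this choice $W(s)=\frac{\sqrt\pi}2se^{-s^2}$ is positive, and \eqref{goal} follows. \qed

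\subsection{Proof of Proposition \ref{det}}
Formally, $\mathcal A[f]$ is an average in $k$ of $\log\det(1-Gf)$, without its linear term, where $G$ is a Green function of the heat operator. Below, $k$ ranges over the support of $w$.

\medskip
\noindent\emph{Step 1. The Green function.}
Let $L=\partial_y-\partial_x^2$, let $H$ be the heat kernel (zero for $y\le0$), and set
\[
G=H-S,\qquad S(z)=\frac1{2\pi}\int_{-k}^ke^{ix\xi-y\xi^2}\dd\xi .
\]
Both $G$ and $H$ are fundamental solutions of $L$. The function $\widetilde G=e^{k^2y}G$ is given by
\[
\widetilde G(z)=\frac{\operatorname{sgn}y}\pi\int_J\cos(x\xi)\,e^{-|y||\xi^2-k^2|}\dd\xi,
\]
where $J=(k,\infty)$ if $y>0$ and $J=(0,k)$ if $y<0$. Since $|\xi^2-k^2|\ge\max\{k|\xi-k|,|\xi-k|^2\}$, taking absolute values gives $|\widetilde G|\lesssim\min\{|y|^{-1},|y|^{-1/2}\}$. In the same way $|\widetilde G_x|\lesssim|y|^{-1}$. The amplitudes $e^{-|y||\xi^2-k^2|}$ and $\xi e^{-|y||\xi^2-k^2|}$ change monotonicity at most once on $J$, and are bounded by $1$ and $k+|y|^{-1/2}$. So an integration by parts gives $|\widetilde G|\lesssim|x|^{-1}$ and $|\widetilde G_x|\lesssim(1+|y|^{-1/2})|x|^{-1}$. Altogether,
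\begin{equation}\label{green}
|\widetilde G|\lesssim P:=\frac1{|x|+|y|+|y|^{1/2}},\qquad
|\widetilde G_x|\lesssim P+Q,\qquad Q:=\mathbf 1_{|y|<1}|y|^{-1/2}P .
\end{equation}
Observe that $P\le|z|^{-1}$, $P\in L^{8/3}(\R^2)$ and $Q\in L^{4/3}(\R^2)$.

\medskip
\noindent\emph{Step 2. Algebraic identities.}
Let $f\in C_c^\infty(\R^2)$. Regard $G$, $H$, $S$ as convolution operators and $f$ as a multiplication operator, and define
\[
\Gamma_n=(Gf)^nG-(Hf)^nH,\qquad n\ge0 .
\]
After substituting $G=H-S$, every remaining product contains a factor $S$. The kernel $S(z-z')$ is an integral, over $|\xi|\le k$, of smooth rank-one kernels, and $H$ and $S$ map $C_c^\infty$ to $C^\infty$. So each product is again such an integral. Two things follow. First, $\Gamma_n$ has a smooth kernel $\Gamma_n(z,z')$. Second, if $\tr$ denotes the integral of a kernel over the diagonal, and $D_0,\dots,D_n$ are differential operators with $C_c^\infty$ coefficients, then
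\begin{equation}\label{cyclic}
\tr\big(D_0G\cdots D_nG-D_0H\cdots D_nH\big)\quad\hbox{is invariant under cyclic shifts of the }D_j .
\end{equation}

For $n\ge1$, put
\[
g_n(z)=\Gamma_n(z,z),\qquad h_n(z)=\big((\partial_x-\partial_{x'})\Gamma_n\big)(z,z).
\]
We have $L\Gamma_n=f\Gamma_{n-1}$ and $\Gamma_nL=\Gamma_{n-1}f$. Subtracting these on the diagonal gives
\begin{equation}\label{id1}
\partial_yg_n=\partial_xh_n .
\end{equation}
Next, let $B=6f\partial_x+3f_x$. A direct computation, which is the Lax pair of KP-II, gives
\[
[L,B]+4[\partial_x^3,f]=f_{xxx}+6f_y\partial_x+3f_{xy},\qquad[f,B]=-6ff_x .
\]
Multiply the first identity by $\Gamma_n$ and take traces. The right side yields $\langle g_n,f_{xxx}\rangle+3\langle h_n,f_y\rangle$. On the left side, $\tr([L,B]\Gamma_n)=\tr([f,B]\Gamma_{n-1})$. Moreover, $\partial_x$ commutes with $G$ and $H$, so the Leibniz rule and \eqref{cyclic} give $(n+1)\tr([\partial_x^3,f]\Gamma_n)=\tr[\partial_x^3,f\Gamma_n]=0$. We conclude that
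\begin{equation}\label{id2}
\langle g_n,f_{xxx}\rangle+3\langle h_n,f_y\rangle+6\langle g_{n-1},ff_x\rangle=0,\qquad n\ge2 .
\end{equation}

Finally, we write these functions as integrals over closed polygons $z_0,\dots,z_n,z_{n+1}=z_0$. The increments of $y$ around a polygon add up to zero. Hence the product of the factors $H$ vanishes, and the factors $e^{k^2y}$ cancel. Thus
\begin{equation}\label{loop}
g_n(z_0)=\int_{\R^{2n}}\prod_{j=0}^n\widetilde G(z_j-z_{j+1})\prod_{j=1}^nf(z_j)\dd z_1\cdots\mathrm dz_n .
\end{equation}
Likewise $h_n=g_n^++g_n^-$ and $\partial_xg_n=g_n^+-g_n^-$, where $g_n^+$ and $g_n^-$ are obtained from \eqref{loop} by replacing the first and the last factor $\widetilde G$, respectively, by $\widetilde G_x$. These integrals converge absolutely, since $S$ is smooth and $H,H_x\in L^1_{\rm loc}$.

\medskip
\noindent\emph{Step 3. The linear term.}
By \eqref{loop}, $g_1=K*f$ with $K(z)=\widetilde G(z)\widetilde G(-z)$. This kernel is even in $x$ and in $y$. It lies in $L^2$, because $\widetilde G$ is bounded for $y<0$ and so $|K|\lesssim P\min\{1,P\}\le P^{4/3}$. For $\xi,y>0$, its Fourier transform in $x$ is
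\[
-\frac1{2\pi}\int_{|\sigma|<k<|\sigma+\xi|}e^{-y\xi(\xi+2\sigma)}\dd\sigma=-\frac1{4\pi}\int_{|\xi-2k|}^{\xi+2k}e^{-y\xi\tau}\dd\tau .
\]
Write $\nu=\eta/\xi$. Transforming in $y$, and using $\frac\tau{\tau^2+\nu^2}=\int_0^\infty e^{-s|\nu|}\sin(s\tau)\dd s$, we get
\[
\widehat K(\xi,\eta)=-\frac1{2\pi\xi}\int_{\xi-2k}^{\xi+2k}\frac{\tau\dd\tau}{\tau^2+\nu^2}=-\frac1\pi\int_0^\infty e^{-s|\nu|}\,\frac{\sin s\xi}{s\xi}\,\sin(2ks)\dd s .
\]
Therefore
\begin{equation}\label{g1}
-\pi\int_0^\infty g_1\,w(k)\dd k=\mm(D)f .
\end{equation}

Now fix $\eta\ne0$, and measure a function of $\xi$ by the total variation of its inverse Fourier transform. This norm is submultiplicative and invariant under dilations. It is finite for $e^{-1/|\xi|}-1$ and $\xi^{-1}e^{-1/|\xi|}$, which belong to $H^1(\R)$. Hence the functions
\[
e^{-s|\nu|},\qquad s\nu e^{-s|\nu|},\qquad\frac{\sin s\xi}{s\xi},\qquad\sin s\xi
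\]
have norms bounded uniformly in $s$ and $\eta$. Consequently each of $\mm$, $\xi\mm$ and $\nu\mm$ is the Fourier transform of a measure $\rho_\eta$ in $x$, of total variation $\lesssim\int_0^\infty(1+s^{-1})|W(s)|\dd s<\infty$.

Let $\tilde f(x,\eta)$ be the Fourier transform of $f$ in $y$. If $|a(x)|\le1$, then
\[
|\rho_\eta*(a\tilde f(\cdot,\eta))|\le|\rho_\eta|*|\tilde f(\cdot,\eta)| .
\]
The right side does not depend on $a$, and its $L^2_{x,\eta}$ norm is $\lesssim\|f\|$. Taking its $L^2_\eta$ norm gives a majorant as in (iii) for each of the three multipliers.

\medskip
\noindent\emph{Step 4. The higher order terms.}
We claim that, for $n\ge2$ and nonnegative $f_0,\dots,f_n\in L^2$,
\begin{equation}\label{multi}
\int_{\R^{2n+2}}(P+Q)(z_0-z_1)\prod_{j=1}^nP(z_j-z_{j+1})\prod_{j=0}^nf_j(z_j)\dd z_0\cdots\mathrm dz_n\le C^n\prod_{j=0}^n\|f_j\| .
\end{equation}
By the Hardy-Littlewood-Sobolev inequality, convolution with $|z|^{-3/2}$ maps $L^2$ to $L^4$, and convolution with $|z|^{-1}$ maps $L^{4/3}$ to $L^4$. In particular, $\mathcal T_j\phi:=P*(f_j\phi)$ is bounded on $L^4$, with norm $\lesssim\|f_j\|$.

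The part of \eqref{multi} without $Q$ is cyclically symmetric. At the cost of a factor $n+1$, we may assume that $|z_n-z_0|$ is the longest side of the polygon. Then $P(z_n-z_0)\le|z_0-z_1|^{-1/2}|z_{n-1}-z_n|^{-1/2}$, and the integral is at most
\[
\int\big(|z|^{-3/2}*f_0\big)\,f_1\;\mathcal T_2\cdots\mathcal T_{n-1}\big(|z|^{-3/2}*f_n\big)\dd z .
\]
H\"older's inequality in $L^4\times L^2\times L^4$ gives the required bound.

The part with $Q$ is $\iint Q(z_0-z_1)N(z_1,z_0)f_0(z_0)f_1(z_1)\dd z_0\dd z_1$, where
\[
N(\cdot,z_0)=\mathcal T_2\cdots\mathcal T_n\,P(\cdot-z_0).
\]
By Young's inequality, $\|\mathcal T_nP(\cdot-z_0)\|_{L^4}\le\|P\|_{L^{8/3}}^2\|f_n\|$. So $N$ is bounded in $L^4_{z_1}$, uniformly in $z_0$, by $C^n\|f_2\|\cdots\|f_n\|$. By symmetry, the same holds with $z_0$ and $z_1$ exchanged. Since $Q\in L^{4/3}$, Schur's test completes the proof of \eqref{multi}.

\medskip
\noindent\emph{Step 5. Conclusion.}
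By \eqref{green} and \eqref{multi}, for $n\ge2$ the maps $f\mapsto g_n,\partial_xg_n,h_n$ extend to continuous polynomials on $L^2$. Their values are bounded pointwise by a function $M_n$ with $\|M_n\|\le C^n\|f\|^n$. This function is independent of $k$ and is increasing in $|f|$. For $\delta$ small and $\|f\|<\delta$, we can thus define
\[
\begin{gathered}
\mathcal A[f]=\frac12\langle\mm(D)f,f\rangle-\pi\sum_{n\ge2}\int_0^\infty\frac{\langle g_n,f\rangle}{n+1}\,w\dd k,\\
g=\mm(D)f-\pi\sum_{n\ge2}\int_0^\infty g_n\,w\dd k,\qquad
h=(\nu\mm)(D)f-\pi\sum_{n\ge2}\int_0^\infty h_n\,w\dd k .
\end{gathered}
\]
By the cyclic symmetry of \eqref{loop}, $\mathcal A$ is $C^1$ with gradient $g$. Property (i) is immediate. Property (iii) follows from Step 3, after adding $C\|\sum_{n\ge2}M_n(x,\cdot)\|_{L^2_y}$ to the majorant found there.

For $f\in C_c^\infty$, property (ii) follows by summing \eqref{id1} and \eqref{id2} and using \eqref{g1}. The two terms missing from the sum are $\langle\mm(D)f,f_{xxx}\rangle$ and $3\langle(\nu\mm)(D)f,f_y\rangle$. They vanish because $\mm$ and $\nu\mm$ are real and even. The general case follows by density.

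This proves Proposition \ref{det}, and with it Theorem \ref{T1}. \qed

\begin{rem}
Sections \ref{S3}--\ref{S5} use only \eqref{weak}, \eqref{kato} and the a priori bounds. Section \ref{S6} depends on the exact form of KP-II, and we make no claim about the left half-plane for nonintegrable perturbations with $L^2$ data.
\end{rem}

\end{document}
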